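\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\DeclareMathOperator{\srank}{srank}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}

\title{A dichotomy for the slice rank of block tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The slice rank method bounds the size of a set avoiding a configuration by the slice rank of a tensor supported on that configuration. The known obstructions to the method concern tensors with one index for each point, and some of them disappear when a vector space is attached to each point instead.

In this paper the reach of this more general method is determined for translation-invariant linear systems over finite fields. Either the plain polynomial method gives an exponential saving, or no block tensor of exponential size does, whatever its field and its coefficients. The second case occurs exactly when the solution space has two disjoint information sets, as it does for progressions of length at least four. For a single equation, and in particular for cap sets, the Ellenberg--Gijswijt bound is shown to be optimal up to a polynomial factor among all block tensors. In the positive direction, the cap set theorem is extended from groups to arbitrary Latin squares.
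\end{abstract}

\section{Introduction}

The polynomial method of Croot, Lev and Pach \cite{CLP} led Ellenberg and Gijswijt \cite{EG} to the bound $O(2.756^n)$ for cap sets in $\F_3^n$. In the formulation of Tao \cite{Tao}, one finds a tensor of small \emph{slice rank} which becomes diagonal when restricted to any set avoiding the configuration of interest. Two questions have accompanied the method from the start. Can a better tensor improve the constant $2.756$? Can any tensor give an exponential bound for progressions of length four?

Several limitations are known. Sawin and Tao \cite{ST} showed that the slice ranks of the tensors in \cite{EG} and \cite{NS} had been estimated with the correct exponent. The tri-colored sum-free sets of Kleinberg, Sawin and Speyer \cite{KSS} rule out an improvement for cap sets by a tensor that is nonzero on every progression. Christandl, Fawzi, Ta and Zuiddam \cite{CFTZ} gave an obstruction for corners. Karingula and Lovett \cite{KL} studied tensors whose support is a prescribed relation, and showed in particular that these give no exponential saving for sunflowers with four or more petals. Costa and Dalai \cite{CD} obtained an obstruction valid for all tensor powers: the asymptotic slice rank of a $k$-tensor which is not a slice is at least
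$$
\gamma_k:=\frac{k}{(k-1)^{(k-1)/k}} .
$$
Since $\gamma_3\approx1.889$, tensor powers cannot even recover the elementary bound $2(3/2)^n$ for trifferent codes.

Costa and Dalai also warned that more elaborate applications of the method might escape their obstruction. There is a natural way to do so. One attaches a vector space to each point, so that the entries of the tensor become blocks, and divides the slice rank of the whole tensor by that of a diagonal block. For matrices this is the fractional Haemers bound \cite{BC}. For tensors it is a real gain in power. We will see in Section \ref{Variations} that block tensors give the exponent $3/2$ for trifference, well below $\gamma_3$. For sunflowers, an exponential bound has meanwhile been proved for any number of petals by Buci\'c, He and Lee \cite{BHL}, in spite of the obstruction in \cite{KL}. So the results above leave both questions open.

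We answer both in the negative for block tensors, over any field and with any coefficients. The main result is a dichotomy for all translation-invariant linear systems over a finite field: if the plain polynomial method gives no exponential saving, then neither do block tensors. Our second result is that, for a single equation, block tensors cannot improve the Ellenberg--Gijswijt exponent. Our third result goes in the other direction. The exponential saving for a single equation does not depend on any algebraic structure, and it holds in the powers of every Latin square or hypercube. For groups this is due to Sawin \cite{Sawin}. The first two results describe the reach of a method; they give no new bound on cap sets, progressions or trifferent codes.

The three theorems are proved in Sections \ref{Proof1}, \ref{Proof2} and \ref{Proof3}. In Section \ref{Variations} we show what blocks can achieve, discuss other configurations, and list the variations of the method that our results do not cover.

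\subsection{Notation}

Let $V_1,\dots,V_k$, with $k\geq2$, be finite-dimensional vector spaces over a field $F$, and let $v\in V_1\otimes\dots\otimes V_k$. A \emph{cover} of $v$ is a tuple of subspaces $U_j\subseteq V_j$ such that the image of $v$ in $\bigotimes_j V_j/U_j$ is zero. Its \emph{size} is $\sum_j\dim U_j$. The slice rank $\srank(v)$ is the least size of a cover; equivalently, it is the least number of slices with sum $v$. It does not increase when linear maps are applied to the factors. A diagonal tensor with $r$ nonzero entries has slice rank $r$ \cite{Tao}. The subrank $Q(v)$ is the largest $r$ such that linear maps on the factors send $v$ to such a tensor.

Let $\Sigma$ be a finite set with at least two elements. A \emph{pattern} is a set $\Phi\subseteq\Sigma^k$ containing all constant tuples. A set $A\subseteq\Sigma$ is \emph{$\Phi$-free} if $\Phi\cap A^k$ contains only constant tuples. We regard $\Phi^n$ as a pattern on $\Sigma^n$. A set $I\subseteq[1,k]$ is an \emph{information set} if the projection on the coordinates in $I$ is injective on $\Phi$.

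\begin{Definition}
Let $V_j=\bigoplus_{a\in\Sigma}V_{j,a}$ for each $j$. For $x\in\Sigma^k$, the \emph{block} $v_x$ is the component of $v$ in $V_{1,x_1}\otimes\dots\otimes V_{k,x_k}$, and we write $v_a$ for $v_{(a,\dots,a)}$. We call $v$ a \emph{$\Phi$-tensor} if $v_x=0$ for all $x\notin\Phi$. Its \emph{dimension} is $\max_j\dim V_j$. If all the $v_a$ are nonzero, we set
$$
\beta(v):=\frac{\srank(v)}{\min_{a\in\Sigma}\srank(v_a)}\,.
$$
\end{Definition}

Every $\Phi$-free set satisfies $|A|\leq\beta(v)$ (Corollary \ref{Bound} below). The usual method is the case where all the $V_{j,a}$ have dimension one, as for the \emph{indicator tensor} $\sum_{x\in\Phi}e_{x_1}\otimes\dots\otimes e_{x_k}$. A $\Phi^n$-tensor need not be a tensor power, and it may vanish on any of the nonconstant tuples of $\Phi^n$.

The solutions of a translation-invariant linear system over $\F_q$ form a subspace $L\subseteq\F_q^k$ containing $(1,\dots,1)$. This is a pattern, and $L^n$ is the set of solutions in $\F_q^n$.

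\begin{Theorem}\label{thm1}
Let $L\subseteq\F_q^k$ be a subspace containing $(1,\dots,1)$.
\begin{itemize}
\item[(i)] If $L$ does not have two disjoint information sets, there is $c>0$ such that, for all $n$, the indicator tensor $v$ of $L^n$ over $\F_q$ satisfies $\beta(v)\leq ke^{-cn}q^n$.
\item[(ii)] If $L$ has two disjoint information sets, then every $L^n$-tensor $v$ of dimension $N$ with nonzero diagonal blocks, over any field, satisfies
$$
\beta(v)\geq\frac{q^n}{1+k\log_2N}\qquad\text{and}\qquad \srank(v)\geq\sum_{a\in\F_q^n}Q(v_a).
$$
\end{itemize}
\end{Theorem}

Part (i) is the standard argument of \cite{EG,Tao} combined with a theorem of Edmonds; the new content is in part (ii). By the first inequality, a tensor of dimension $e^{O(n)}$ saves at most a factor $O(n)$ over the trivial bound. By the second, a tensor of any dimension saves nothing if its diagonal blocks are themselves diagonal tensors. Part (ii) applies to progressions of length $k\geq4$, for which $\{1,2\}$ and $\{3,4\}$ are information sets.

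To state the next result, put
$$
\Gamma_{p,k}:=\min_{0<t\leq1}\frac{1+t+\dots+t^{p-1}}{t^{(p-1)/k}}\,.
$$
For a single equation in $k\geq3$ variables over $\F_p$, the indicator tensor gives $\beta\leq k\,\Gamma_{p,k}^n$ \cite{EG,Tao}. For cap sets, $\Gamma_{3,3}=2.7551\ldots$

\begin{Theorem}\label{thm2}
Let $p$ be a prime and $k\geq3$. Let $L\subseteq\F_p^k$ be defined by $c_1x_1+\dots+c_kx_k=0$, where the $c_j$ are nonzero and sum to zero. There is $C=C(p,k)$ such that, for all $n\geq2$, every $L^n$-tensor $v$ with nonzero diagonal blocks, of any dimension and over any field, satisfies
$$
\beta(v)\geq n^{-C}\,\Gamma_{p,k}^n .
$$
\end{Theorem}

Finally, call $\Phi\subseteq\Sigma^k$ a \emph{Latin hypercube} of order $|\Sigma|$ if any values of any $k-1$ coordinates extend to exactly one element of $\Phi$. Here $\Phi$ need not contain the constant tuples. For $k=3$ these are the Latin squares. An \emph{induced matching} of size $M$ in $\Phi^n$ is a list $x^{1},\dots,x^{M}\in\Phi^n$ such that $(x_1^{i_1},\dots,x_k^{i_k})\in\Phi^n$ only if $i_1=\dots=i_k$. For the table of an abelian group, this is a tri-colored sum-free set.

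\begin{Theorem}\label{thm3}
Let $\Phi\subseteq\Sigma^k$ be a Latin hypercube of order $q\geq2$, with $k\geq3$. Every induced matching in $\Phi^n$ has size at most $(q-2+\gamma_k)^n$. In particular, for Latin squares the size is at most $(q-0.11)^n$.
\end{Theorem}

Theorems \ref{thm1} and \ref{thm2} rest on the same observation. A cover that respects the decompositions $V_j=\bigoplus_aV_{j,a}$ splits into covers of the blocks $v_a$, so it cannot be small. We therefore replace an arbitrary cover by its leading terms. For Theorem \ref{thm1} we show that doing so halves the rank of a flattening of $v$, and we iterate. For Theorem \ref{thm2} we take leading terms in random orderings, chosen so that no single ordering reveals which diagonal block is being tested.

\section{Proof of Theorem \ref{thm1}}\label{Proof1}

Let $V=\bigoplus_{a\in\Sigma}V_a$ and let $\sigma$ be a total ordering of $\Sigma$. A subspace is \emph{graded} if it is the sum of its intersections with the $V_a$. For any subspace $U\subseteq V$, let $U^\sigma_a\subseteq V_a$ be the set of $a$-components of the vectors in $U\cap\bigoplus_{b\leq a}V_b$, and put $U^\sigma=\bigoplus_aU_a^\sigma$. Then
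\begin{equation}\label{dims}
\dim U^\sigma=\sum_{a}\dim U_a^\sigma=\dim U,
\end{equation}
because the $U_a^\sigma$ are the successive quotients of a filtration of $U$. The map $U\mapsto U^\sigma$ preserves inclusions and fixes graded subspaces.

Our first lemma is a block version of the lower bound of Sawin and Tao \cite{ST}.

\begin{Lemma}\label{Leading}
Let $(U_j)$ be a cover of a $\Phi$-tensor $v$, and let $\sigma_1,\dots,\sigma_k$ be total orderings of $\Sigma$. If $(a,\dots,a)$ is a maximal element of $\Phi$ in the product ordering, then
$$
\srank(v_a)\leq\sum_{j=1}^k\dim\,(U_j)^{\sigma_j}_a .
$$
\end{Lemma}
\proof
For each $j$, let $f_j$ be a linear form on $V_{j,a}$ vanishing on $(U_j)_a^{\sigma_j}$. Extend it by zero on the $V_{j,b}$ with $b<a$ in $\sigma_j$. The extension vanishes on $U_j\cap\bigoplus_{b\leq a}V_{j,b}$, so it extends further to a linear form on $V_j$ vanishing on $U_j$. Since $(U_j)$ is a cover, $f_1\otimes\dots\otimes f_k$ vanishes on $v$.

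Only the blocks $v_x$ with $x\in\Phi$ and $x\geq(a,\dots,a)$ contribute to this value. By maximality, $f_1\otimes\dots\otimes f_k$ thus vanishes on $v_a$. As the $f_j$ were arbitrary, the subspaces $(U_j)_a^{\sigma_j}$ form a cover of $v_a$.
\endproof

The following consequence is the additivity of slice rank under direct sums, due to Gowers \cite{Gowers}.

\begin{Corollary}\label{Bound}
If $v$ is a $\Phi$-tensor and $A$ is $\Phi$-free, then $\sum_{a\in A}\srank(v_a)\leq\srank(v)$. In particular $|A|\leq\beta(v)$.
\end{Corollary}
\proof
Project each $V_j$ on $\bigoplus_{a\in A}V_{j,a}$. The resulting tensor is supported on constant tuples, and all of these are maximal if $\sigma_2$ is the reverse of $\sigma_1$. Apply Lemma \ref{Leading} and sum over $a$ using \eqref{dims}.
\endproof

Suppose now that $\Phi$ has two disjoint information sets. Enlarging one of them, we obtain a partition $[1,k]=I\cup J$ into information sets. Put $V_I=\bigotimes_{j\in I}V_j$ and $V_J=\bigotimes_{j\in J}V_j$, and let $\rho(v)$ be the rank of $v$ as a matrix in $V_I\otimes V_J$.

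\begin{Lemma}\label{Halving}
For every $\Phi$-tensor $v$ there are graded subspaces $W_j\subseteq V_j$, with $\sum_j\dim W_j\leq\srank(v)$, such that the image $\bar v$ of $v$ in $\bigotimes_jV_j/W_j$ satisfies $\rho(\bar v)\leq\rho(v)/2$.
\end{Lemma}
\proof
Let $E\subseteq V_I$ and $E'\subseteq V_J$ be the column space and the row space of $v$. Both have dimension $\rho=\rho(v)$. The spaces $V_I$ and $V_J$ are graded by $\Sigma^I$ and $\Sigma^J$. Take a column indexed by a basis vector of $V_J$ of degree $y\in\Sigma^J$. At most one $x\in\Phi$ has projection $y$, so this column lies in a single homogeneous component of $V_I$. Hence $E$ is graded, and by symmetry so is $E'$.

Let $(U_j)$ be a cover of $v$ of minimum size. Let $K$ be the kernel of the map $V_I\to\bigotimes_{j\in I}V_j/U_j$, and define $K'\subseteq V_J$ likewise. Write $v=\sum_{i=1}^\rho e_i\otimes e'_i$ with bases $(e_i)$ of $E$ and $(e_i')$ of $E'$. The image of $v$ in $V_I/K\otimes V_J/K'$ is zero. This says that a product of two matrices with inner dimension $\rho$ vanishes, so their ranks add up to at most $\rho$:
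$$
\bigl(\rho-\dim(E\cap K)\bigr)+\bigl(\rho-\dim(E'\cap K')\bigr)\leq\rho .
$$
Exchanging $I$ and $J$ if necessary, we may assume that $\dim(E\cap K)\geq\rho/2$.

Fix an ordering $\sigma$ of $\Sigma$ and let $\lambda$ be the induced lexicographic ordering of $\Sigma^I$. Put $W_j=U_j^\sigma$ for $j\in I$ and $W_j=0$ for $j\in J$. Let $K_0$ be the kernel of $V_I\to\bigotimes_{j\in I}V_j/W_j$. We claim that $K_0=K^\lambda$.

The space $K_0$ is spanned by products of homogeneous vectors in which one factor lies in the corresponding $W_j$. Replace that factor by a vector of $U_j$ having it as leading component. We obtain an element of $K$ whose leading component is the given product. Thus $K_0\subseteq K^\lambda$. By \eqref{dims}, both spaces have codimension $\prod_{j\in I}(\dim V_j-\dim U_j)$, and the claim follows.

Since $E$ is graded,
$$
(E\cap K)^\lambda\subseteq E^\lambda\cap K^\lambda=E\cap K_0 .
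$$
Therefore $\dim(E\cap K_0)\geq\rho/2$. The column space of $\bar v$ is the image of $E$ in $V_I/K_0$, which has dimension at most $\rho/2$.
\endproof

\begin{Proposition}\label{LogLoss}
Let $\Phi$ be any pattern with two disjoint information sets. Every nonzero $\Phi$-tensor $v$ of dimension $N$ satisfies
$$
\sum_{a\in\Sigma}\srank(v_a)\leq(1+k\log_2N)\srank(v).
$$
\end{Proposition}
\proof
The tensor $\bar v$ of Lemma \ref{Halving} is again a $\Phi$-tensor, and $\srank(\bar v)\leq\srank(v)$. We can therefore apply the lemma repeatedly. Since $\rho(v)\leq N^k$, we reach the zero tensor after at most $1+k\log_2N$ steps. The kernels of the composite quotient maps form a cover of $v$ by graded subspaces, of size at most $(1+k\log_2N)\srank(v)$. For each $a$, their $a$-components form a cover of $v_a$. Summing over $a$ gives the statement.
\endproof

The logarithm can be removed by passing to tensor powers.

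\begin{Proposition}\label{NoLoss}
Let $\Phi$ be any pattern with two disjoint information sets. Every $\Phi$-tensor $v$ satisfies $\srank(v)\geq\sum_aQ(v_a)$.
\end{Proposition}
\proof
Applying linear maps to the spaces $V_{j,a}$, we may assume that $\dim V_{j,a}=Q(v_a)$ and that each $v_a$ is diagonal with $Q(v_a)$ nonzero entries. Then every $V_j$ has dimension $N=\sum_aQ(v_a)$.

Suppose, by contradiction, that $v$ has a cover $(U_j)$ of size less than $N$. We use the standard fact that the powers of $v$ then have exponentially small slice rank \cite{ST}. To see it, choose $\alpha_j>\dim U_j/N$ with $\sum_j\alpha_j=1$, and extend a basis of each $U_j$ to a basis of $V_j$. Every term of $v$ has, for some $j$, its $j$-th factor in $U_j$. Hence every term of $v^{\otimes m}$ has, for some $j$, a $j$-th factor that is a word with at least $\alpha_jm$ letters in $U_j$. By Hoeffding's inequality there are at most $e^{-cm}N^m$ such words for each $j$, where $c>0$ does not depend on $m$. So $\srank(v^{\otimes m})\leq ke^{-cm}N^m$.

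On the other hand, $v^{\otimes m}$ is a $\Phi^m$-tensor, and $\Phi^m$ has the same information sets as $\Phi$. Its diagonal blocks are diagonal tensors whose sizes add up to $N^m$. Proposition \ref{LogLoss} gives
$$
N^m\leq(1+km\log_2N)\,ke^{-cm}N^m,
$$
which is false for large $m$.
\endproof

Propositions \ref{LogLoss} and \ref{NoLoss}, applied to $\Phi=L^n$, prove part (ii) of Theorem \ref{thm1}. For part (i), let $\rk(S)$ be the dimension of the projection of $L$ on the coordinates in $S$, and write $S^c=[1,k]\setminus S$. The function $\rk$ is the rank function of a matroid whose spanning sets are the information sets. In this language, the base packing theorem reads as follows.

\begin{Proposition}[\cite{Edmonds}]\label{Packing}
$L$ has two disjoint information sets if and only if $|S|\geq2(\dim L-\rk(S^c))$ for every $S\subseteq[1,k]$.
\end{Proposition}

Let $S$ violate this inequality; then $S$ is nonempty. The linear equations satisfied by $L$ form a space of dimension $k-\dim L$. Those involving only the variables in $S^c$ form a subspace of dimension $|S^c|-\rk(S^c)$. So $L$ is defined by the latter equations together with
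$$
s=|S|-(\dim L-\rk(S^c))<|S|/2
$$
further equations $\ell_1=\dots=\ell_s=0$. For a suitable function $g$, the indicator function of $L^n$ is therefore
$$
g\bigl((x_j)_{j\in S^c}\bigr)\prod_{i=1}^n\prod_{r=1}^s\bigl(1-\ell_r(x_{1,i},\dots,x_{k,i})^{q-1}\bigr).
$$
Expand the product and reduce exponents using $x^q=x$. Every monomial has degree at most $(q-1)ns/|S|$ in $x_j$ for some $j\in S$. As $s/|S|<1/2$, Hoeffding's inequality shows that there are at most $e^{-cn}q^n$ reduced monomials of such degree in $n$ variables, for some $c>0$. They span a cover of size at most $ke^{-cn}q^n$. This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{Proof2}

In Lemma \ref{Leading}, the contribution of the $j$-th factor depends on $\sigma_j$ but not on the other orderings. We may thus let the orderings depend on $a$, provided that each of them, taken alone, leaves $a$ uncertain. Below, $H(\cdot\mid\cdot)$ denotes conditional Shannon entropy with natural logarithms.

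\begin{Proposition}\label{Hiding}
Let $\Phi$ be a pattern. Let $(a,\sigma_1,\dots,\sigma_k)$ be a random tuple consisting of an element of $\Sigma$ and $k$ total orderings of $\Sigma$. Suppose that $(a,\dots,a)$ is always maximal in $\Phi$ for the product ordering, and put $h=\min_jH(a\mid\sigma_j)$. Then there is a constant $C$, depending only on the distribution, such that for $n\geq2$ every $\Phi^n$-tensor $v$ with nonzero diagonal blocks satisfies
$$
\beta(v)\geq n^{-C}e^{hn}.
$$
\end{Proposition}
\proof
Take $n$ independent copies of the tuple. Let $\mathbf a\in\Sigma^n$ be the word formed by the $n$ symbols, and let $\tau_j$ be the sequence of the $n$ copies of $\sigma_j$. We also write $\tau_j$ for the lexicographic ordering of $\Sigma^n$ that this sequence defines.

The tuple $(\mathbf a,\dots,\mathbf a)$ is maximal in $\Phi^n$. Indeed, let $y\in\Phi^n$ dominate it, and suppose that all the $y_j$ agree with $\mathbf a$ in the first $i-1$ positions. Their $i$-th letters form an element of $\Phi$ dominating $(a_i,\dots,a_i)$, so they are all equal to $a_i$. By induction $y=(\mathbf a,\dots,\mathbf a)$.

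Let $P(\omega)>0$ be the probabilities of the possible values $\omega$ of one copy. Choose nonnegative integers $n_\omega$ with sum $n$ and $|n_\omega-nP(\omega)|\leq1$, and let $\mathcal E$ be the event that each $\omega$ occurs exactly $n_\omega$ times. By Stirling's formula, $\Pr[\mathcal E]\geq n^{-C_1}$ for a constant $C_1$. Put $p_j(b\mid\tau_j)=\Pr[\mathbf a=b\mid\tau_j]$ for $b\in\Sigma^n$. On $\mathcal E$ we have $\log p_j(\mathbf a\mid\tau_j)=-nH(a\mid\sigma_j)+O(1)$. So, on $\mathcal E$ and for all $j$,
$$
p_j(\mathbf a\mid\tau_j)\leq\pi:=C_2e^{-hn}
$$
for a constant $C_2$.

Let $(U_j)$ be a cover of $v$ of minimum size. By Lemma \ref{Leading},
$$
\Pr[\mathcal E]\,\min_b\srank(v_b)\leq\sum_{j=1}^k\mathbb E\Bigl[\mathbf 1_{\{p_j(\mathbf a\mid\tau_j)\leq\pi\}}\dim\,(U_j)^{\tau_j}_{\mathbf a}\Bigr].
$$
Conditionally on $\tau_j$, the $j$-th expectation equals
$$
\sum_{b:\ p_j(b\mid\tau_j)\leq\pi}p_j(b\mid\tau_j)\dim\,(U_j)_b^{\tau_j},
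$$
which is at most $\pi\dim U_j$ by \eqref{dims}. Hence $n^{-C_1}\min_b\srank(v_b)\leq\pi\srank(v)$, as required.
\endproof

To construct the orderings we use the distribution behind the known constructions of multi-colored sum-free sets. For $k=3$ its existence was conjectured in \cite{KSS} and proved by Pebody \cite{Pebody} and Norin \cite{Norin}. The general case is due to Lov\'asz and Sauermann.

\begin{Proposition}[\cite{LS}]\label{Marginals}
For $p\geq2$ and $k\geq3$ there is a random vector $(u_1,\dots,u_k)$ of nonnegative integers with sum $p-1$ such that each $u_j$ has entropy $\log\Gamma_{p,k}$.
\end{Proposition}

For cap sets the distribution is explicit. Let $(P_0,P_1,P_2)$ be proportional to $(1,t,t^2)$ with mean $2/3$. Give probability $P_2$ to each permutation of $(2,0,0)$ and probability $P_1/2$ to each permutation of $(1,1,0)$.

We now prove Theorem \ref{thm2}. Let $u$ be as in Proposition \ref{Marginals}, let $a\in\F_p$ be uniform and independent of $u$, and put
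$$
t_j=c_ja+u_j\in\F_p .
$$
For $x\in\F_p$, let $r_j(x)\in\{0,\dots,p-1\}$ be the residue of $t_j-c_jx$. Let $\sigma_j$ be the ordering in which a smaller value of $r_j$ means a larger element. Note that $r_j(a)=u_j$.

Suppose that $x\in L$ dominates $(a,\dots,a)$, so that $r_j(x_j)\leq u_j$ for all $j$. Then $0\leq\sum_jr_j(x_j)\leq p-1$. Moreover,
$$
\sum_jr_j(x_j)\equiv\sum_jt_j-\sum_jc_jx_j\equiv\sum_ju_j=p-1\pmod p .
$$
So the sum equals $p-1$, which forces $r_j(x_j)=u_j$ and $x_j=a$ for all $j$. Thus $(a,\dots,a)$ is maximal.

The ordering $\sigma_j$ and the element $t_j$ determine each other. Since $a$ is uniform, $t_j$ is independent of $u_j$. Given $t_j$, the values of $a$ and $u_j$ determine each other. Therefore
$$
H(a\mid\sigma_j)=H(u_j\mid t_j)=H(u_j)=\log\Gamma_{p,k},
$$
and Proposition \ref{Hiding} proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}\label{Proof3}

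As in Sawin's argument for groups \cite{Sawin}, we work in a characteristic dividing the order. Let $p$ be a prime divisor of $q$, and let $v\in(\F_p^\Sigma)^{\otimes k}$ be the indicator tensor of $\Phi$. Let $\varepsilon:\F_p^\Sigma\to\F_p$ be the sum of the coordinates. The all-ones vector $b_0$ satisfies $\varepsilon(b_0)=q=0$. We can therefore choose a basis $b_0,\dots,b_{q-1}$ such that $b_0,\dots,b_{q-2}$ span $\ker\varepsilon$ and $\varepsilon(b_{q-1})=1$.

\begin{Lemma}\label{Splitting}
We have $v=\sum_{j=1}^kw_j+v'$, where $v'\in(\ker\varepsilon)^{\otimes k}$ and $w_j$ is the product with $b_{q-1}$ in position $j$ and $b_0$ in all other positions.
\end{Lemma}
\proof
Since $\Phi$ is a Latin hypercube, applying $\varepsilon$ to the $j$-th factor of $v$ gives $b_0^{\otimes(k-1)}$. The same operation sends $w_j$ to $b_0^{\otimes(k-1)}$, and it sends $w_i$ to zero for $i\neq j$. So $v-\sum_iw_i$ is annihilated by $\varepsilon$ in every factor.
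\endproof

Give weight $-1$ to $b_0$, weight $k-1$ to $b_{q-1}$ and weight $0$ to the other basis vectors. By Lemma \ref{Splitting}, every term of $v$ has total weight at most zero. The same holds for $v^{\otimes n}$, so each of its terms has a factor which is a word of weight at most zero. For $0<t\leq1$, the number of such words is at most $(t^{-1}+q-2+t^{k-1})^n$. Taking $t^k=1/(k-1)$ gives $t^{-1}+t^{k-1}=\gamma_k$, and hence
$$
\srank(v^{\otimes n})\leq k(q-2+\gamma_k)^n .
$$

An induced matching of size $M$ in $\Phi^n$ gives a restriction of $v^{\otimes n}$ to a diagonal tensor with $M$ nonzero entries. So $M\leq k(q-2+\gamma_k)^n$. The $m$-th Cartesian power of the matching is an induced matching in $\Phi^{nm}$. Applying the bound to it and letting $m\to\infty$ removes the factor $k$. Since $\gamma_3<1.89$, this proves Theorem \ref{thm3}.

\section{On variations of the method}\label{Variations}

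We first show that blocks are strictly more powerful than scalar entries. Recall that three words of $\F_3^n$ are trifferent if they take three different values in some coordinate. Let $\Phi$ consist of the constant triples and of the triples of distinct words that are not trifferent. The $\Phi$-free sets are then the trifferent codes.

Let $B$ range over the $3^n$ products of two-element subsets of $\F_3$, and give $V_{j,x}$ the basis $(e_{x,B})_{B\ni x}$. In characteristic zero, put
$$
v=\sum_B\ \sum_{x,y,z\in B}(1-\delta_{xy}-\delta_{yz}-\delta_{xz})\;e_{x,B}\otimes e_{y,B}\otimes e_{z,B}.
$$
The coefficient, which is the one used in \cite{NS}, vanishes when exactly two of the words are equal. No triple inside $B$ is trifferent, so $v$ is a $\Phi$-tensor. Each $B$ contributes at most three slices, and each $v_x$ is diagonal with $2^n$ nonzero entries. Hence $\beta(v)\leq3(3/2)^n$. This is the classical bound up to a constant, and its exponent lies inside the gap of \cite{CD}.

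Blocks also matter for sunflowers. Let $\Phi\subseteq\{0,1\}^k$ consist of the tuples with $0$, $1$ or $k$ ones. Give $V_{j,1}$ the basis $f$, and give $V_{j,0}$ the basis consisting of $e$ and of vectors $g_i$ for $i\neq j$. Put
$$
v=f^{\otimes k}-(-e)^{\otimes k}+\sum_{j=1}^k g_j\otimes\dots\otimes(e+f)\otimes\dots\otimes g_j,
$$
with $e+f$ in position $j$. This is a $\Phi$-tensor. It vanishes modulo $e+f$, so $\srank(v)\leq k$. On the other hand, $\srank(v_1)=1$ and $\srank(v_0)=k$. The last equality follows from Lemma \ref{Leading}, because the $k$ terms of $v_0$ involving the $g_j$ form a diagonal and are maximal when $e$ is the smallest basis vector. So the whole tensor has smaller slice rank than its diagonal part, for every $k$. We do not pursue this, as the sunflower problem in question has been settled in \cite{BHL}.

There is nevertheless a large class of patterns for which the gap of Costa and Dalai survives the introduction of blocks. Let $\eta$ denote the binary entropy function.

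\begin{Corollary}\label{Gap}
Let $|\Sigma|=D$ and $1\leq t<k$. Suppose that every tuple of $\Phi$ with $t$ equal entries is constant. Then there is $C$ such that, for $n\geq 2$, every $\Phi^n$-tensor with nonzero diagonal blocks satisfies
$$
\beta(v)\geq n^{-C}\left(e^{\eta(t/k)}(D-1)^{1-t/k}\right)^n .
$$
\end{Corollary}
\proof
Choose $a\in\Sigma$ and a $t$-element set $S\subseteq[1,k]$ uniformly and independently. Put $z_j=a$ for $j\in S$, and choose $z_j$ uniformly in $\Sigma\setminus\{a\}$ otherwise. Let $\sigma_j$ have $z_j$ as its largest element and follow a fixed ordering on the rest. A tuple dominating $(a,\dots,a)$ has $t$ entries equal to $a$, so $(a,\dots,a)$ is maximal. Both $a$ and $z_j$ are uniform, and hence
$$
H(a\mid\sigma_j)\geq H(a\mid z_j)=H(z_j\mid a)=\eta(t/k)+(1-t/k)\log(D-1).
$$
Apply Proposition \ref{Hiding}.
\endproof

For $t=k-1$ the base is $\gamma_k(D-1)^{1/k}\geq\gamma_k$. For $t=2$ the corollary applies to sunflowers in $\{1,\dots,D\}^n$, and shows that block tensors give no bound with base below $(D-1)^{1-2/k}$.

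For corners, the obstruction of \cite{CFTZ} extends to blocks directly. Let $G$ be an abelian group of order $M$, and let $\Phi$ consist of the triples $((x,y),(x+d,y),(x,y+d))$. Fix a bijection $\iota:G\to\{0,\dots,M-1\}$. The three functions
$$
\iota(x)+M\iota(y),\qquad -M\iota(y)+M^2\iota(x+y),\qquad -\iota(x)-M^2\iota(x+y)
$$
are injective on $G^2$. Evaluated at the first, second and third point of a corner respectively, they add up to zero. Every element of $\Phi$ is thus maximal for the orderings they induce, and Lemma \ref{Leading} gives $\beta(v)\geq M^2$.

We close with the limits of our own results. They concern the slice rank of tensors with one factor for each variable of the given system. They say nothing about partition rank \cite{Naslund}, about tensors with additional factors, about factors indexed by tuples of points as in \cite[Section 3]{CD}, or about arguments that apply the method several times. For systems of several equations falling under Theorem \ref{thm1}(i), we have not determined the best exponent that block tensors can give. We also leave open whether block tensors can go below $3/2$ for trifference.

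\end{document}
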